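\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On the optimal Khintchine inequalities for slices of the cube and for biased signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the $L_p$-$L_2$ Khintchine inequality on every slice of the discrete cube, that is, for sampling without replacement, when $p=4$ or $p\ge5$. For the middle slice we determine the best dimension-free constants for all $p>0$. We also obtain the best constant for independent signs of arbitrary bias when $p=4$ or $p\ge5$.
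\end{abstract}

\maketitle

\section{Introduction}

Let $1\le n<N$ and let $(\ve_1,\dots,\ve_N)$ be uniformly distributed on the slice of $\{-1,1\}^N$ formed by the vectors with exactly $n$ coordinates equal to $1$. For $a\in\R^N$ put $S=S_a=\sum_{i=1}^N a_i\ve_i$. Up to an affine map, this is the sum of a sample of size $n$ drawn without replacement from the population $a_1,\dots,a_N$. Adding a constant to all the $a_i$ only translates $S$, and leaves it unchanged in the \emph{balanced} case $N=2n$. We therefore assume $\sum a_i=0$, so that
\begin{equation}\label{eq:var}
\E S=0,\qquad \E S^2=\frac{4n(N-n)}{N(N-1)}\sum_{i=1}^N a_i^2 .
\end{equation}
Write $\|S\|_p=(\E|S|^p)^{1/p}$ and $\gamma_p=\|G\|_p$, where $G$ is a standard Gaussian variable. For $p>2$ we denote by $C_{p,N,n}$ the least number such that $\|S\|_p\le C_{p,N,n}\|S\|_2$ for all such $a$.

We first recall what is known. For independent symmetric signs the sharp comparison of the $p$th and second moments was completed by Haagerup \cite{H81}, after Szarek \cite{S76} had settled $p=1$. For $p\ge2$ the constant is $\gamma_p$. On the middle slice, Spektor \cite{Sp16} proved the inequality with a non-optimal constant independent of $N$; see \cite{KMS20} for applications to permutation tests. The question of the best constant on a slice was taken up by Herscovici and Spektor \cite{HS18}, who proposed an explicit value for even $p$. However, in the balanced case the $p$th power of that value is asymptotic to $\sqrt{\pi N/2}\,\gamma_p^p$ (see Corollary 3.2 and Proposition 4.1 of the arXiv version), so it is unbounded in $N$ and cannot be optimal. Ivanisvili and Xie \cite{IX26} proved the sharp balanced inequality $\|S\|_1\ge\sqrt{(N-2)/(2N-2)}\,\|S\|_2$. For $n=1$ one is comparing $\ell_p$ norms of zero-sum vectors. The best constants in that case were conjectured by Holevo and Utkin \cite{HU26} and established by Zhang \cite{Z26}. For independent biased signs, Oleszkiewicz \cite{O03} found the constant up to a universal factor.

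Let $X_m$ be the number of $i\le m$ with $\ve_i=1$. It has the hypergeometric law $\Pp(X_m=j)=\binom mj\binom{N-m}{n-j}/\binom Nn$. Our first result says that these laws are extremal on every slice.

\begin{theorem}\label{thm:slice}
Let $p=4$ or $p\ge5$. For all $1\le n<N$,
\[
C_{p,N,n}=\max_{1\le m\le N/2}\ \frac{\|X_m-\E X_m\|_p}{\|X_m-\E X_m\|_2}.
\]
If $N=2n$ and $p$ is an even integer, the maximum is attained at $m=n$, that is,
\[
C_{p,2n,n}=\frac{\sqrt{2n-1}}{n}\left(\binom{2n}{n}^{-1}\sum_{j=0}^n\binom nj^2(2j-n)^p\right)^{1/p}.
\]
\end{theorem}

\noindent In the balanced case we determine the dimension-free constants for all exponents, which gives the counterpart of Haagerup's theorem. The phase transition occurs at $p=4$.

\begin{theorem}\label{thm:balanced}
Let $N=2n$. For every $a\in\R^N$,
\begin{align*}
\|S\|_p&\ge 3^{\frac12-\frac1p}\|S\|_2 &&\text{for } 0<p\le2,\\
\|S\|_p&\le 3^{\frac12-\frac1p}\|S\|_2 &&\text{for } 2\le p\le4,\\
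\|S\|_p&\le \gamma_p\|S\|_2 &&\text{for } p\ge4.
\end{align*}
For each $p$, the constant is the best one that does not depend on $N$.
\end{theorem}

\noindent Letting the dimension grow, we can also treat independent signs of any bias. Here binomial laws are extremal.

\begin{theorem}\label{thm:biased}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ two-valued random variables with mean $0$ and variance $1$, and let $p=4$ or $p\ge5$. The least constant $C$ such that $\|\sum a_i\xi_i\|_p\le C(\sum a_i^2)^{1/2}$ for all finite real sequences $(a_i)$ is
\[
C=\sup_{m\ge1}\ \Big\|\frac{\xi_1+\dots+\xi_m}{\sqrt m}\Big\|_p .
\]
\end{theorem}

\noindent All three theorems use the next proposition. Set
\[
A_{\alpha,\beta}=\Big\{a\in\R^N:\ \sum a_i=\alpha,\ \sum a_i^2=\beta\Big\},
\]
and call a vector \emph{two-valued} if its coordinates take at most two distinct values.

\begin{proposition}\label{prop:two}
Let $(\ve_1,\dots,\ve_N)$ be any exchangeable random vector in $\{-1,1\}^N$, and let $\Phi\in C^4(\R)$ have a convex fourth derivative. If $A_{\alpha,\beta}\neq\emptyset$, then the maximum of $a\mapsto\E\Phi(\sum a_i\ve_i)$ over $A_{\alpha,\beta}$ is attained at a two-valued vector.
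\end{proposition}

\noindent For the exponential function on a slice, this reduction is due to Lee and Kim \cite{LK26}. Our proof moves three coordinates at a time and shows convexity along the resulting circle. Three-coordinate variations under two constraints were used for Rademacher sums by Bara\'nski, Murawski, Nayar and Oleszkiewicz \cite{BMNO25}, and the trigonometric parametrization of the circle appears in \cite{HU26}. The restriction $p\ge5$, which here comes from convexity of the fourth derivative, is also present in Pinelis's exact Rosenthal bounds \cite{P15}.

\begin{remark}
Theorems \ref{thm:slice} and \ref{thm:biased} are false for $2<p<4$. Indeed, if $\E Y^2=1$ and $\E Y^4=c$, then $\|Y\|_p\le c^{1/2-1/p}$ by H\"older's inequality, with equality exactly when $|Y|$ takes a single non-zero value. For $N=3$ and $n=1$, every normalized sum has $c=\frac32$. Equality holds for $a$ proportional to $(1,-1,0)$, but not for two-valued $a$. If the probabilities of the two values of $\xi_1$ have product $\frac16$, every normalized sum has $c=3$. Equality holds for $(\xi_1-\xi_2)/\sqrt2$, but neither for the binomial laws nor for their Gaussian limit. We do not know whether these two theorems hold for $4<p<5$. Theorem \ref{thm:balanced} has no such gap, because we treat that range by a separate argument.
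\end{remark}

Section \ref{sec:prop} contains the proof of Proposition \ref{prop:two}, and Section \ref{sec:slice} that of Theorem \ref{thm:slice}. Theorem \ref{thm:balanced} is proved for $p\le5$ in Section \ref{sec:small} and for $p\ge5$ in Section \ref{sec:large}. Biased signs are treated in Section \ref{sec:biased}. Throughout, $\eta,\eta_1,\eta_2,\dots$ are symmetric signs and $U,U'$ are uniform on $[-1,1]$. These variables and $G$ are independent of each other and of everything else.

\section{Proof of Proposition \ref{prop:two}}\label{sec:prop}

For $l=0,1,2$ put $x_l(\theta)=\cos(\theta+2\pi l/3)$. These are the three roots of the equation $4x^3-3x=\cos3\theta$. Hence
\begin{equation}\label{eq:roots}
\sum_l x_l=0,\qquad \sum_l x_l^2=\frac32,\qquad \sum_l x_l^3=\frac34\cos3\theta,
\end{equation}
and the $x_l$ are distinct if and only if $|\cos3\theta|<1$. By a \emph{circle} we mean a curve
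\begin{equation}\label{eq:circle}
a(\theta)=\big(\mu+rx_0(\theta),\ \mu+rx_1(\theta),\ \mu+rx_2(\theta),\ a_4,\dots,a_N\big),
\end{equation}
where $r>0$ and $\mu,a_4,\dots,a_N\in\R$ are fixed. Every vector whose first three coordinates are not all equal lies on a circle. We need two lemmas.

\begin{lemma}\label{lem:reduction}
Let $F:\R^N\to\R$ be continuous and invariant under permutations of coordinates. Suppose that on every circle $F(a(\theta))$ is a convex function of $\cos3\theta\in[-1,1]$. Then the maximum of $F$ over any non-empty $A_{\alpha,\beta}$ is attained at a two-valued vector.
\end{lemma}

\begin{proof}
The set of maximizers is compact and non-empty. Choose in it a vector $a$ with the largest value of $\sum a_i^3$. Suppose that $a$ has three distinct coordinates, which we may take to be the first three. Then $a=a(\theta_0)$ lies on a circle and $|\cos3\theta_0|<1$. By \eqref{eq:roots}, this circle is contained in $A_{\alpha,\beta}$. A convex function on $[-1,1]$ with an interior maximum is constant, so $a(0)$ is also a maximizer. By \eqref{eq:roots} it has a larger sum of cubes than $a$, a contradiction.
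\end{proof}

\begin{lemma}\label{lem:convex}
If $\Phi\in C^4(\R)$ has a convex fourth derivative, then $\sum_{l=0}^2\Phi(x_l(\theta))$ is a convex function of $\cos3\theta$.
\end{lemma}

\begin{proof}
The Bernstein polynomials of $\Phi^{(4)}$ on $[-1,1]$ are convex and converge uniformly to $\Phi^{(4)}$. Integrating them four times, we may assume that $\Phi$ is a polynomial with $\Phi^{(6)}\ge0$ on $[-1,1]$.

Let $P(x)=4x^3-3x$ and $g(c)=\sum_l\Phi(x_l)$, where the $x_l$ are the roots of $P-c$. The function $g$ is continuous on $[-1,1]$. For $|c|<1$,
\[
g'(c)=\sum_l\frac{\Phi'(x_l)}{P'(x_l)}=\frac1{2\pi i}\oint_{|z|=2}\frac{\Phi'(z)}{P(z)-c}\,\dd z .
\]
Differentiating again gives a divided difference of order five,
\[
g''(c)=\frac1{2\pi i}\oint_{|z|=2}\frac{\Phi'(z)}{16\prod_l(z-x_l)^2}\,\dd z
=\frac1{16}\,\Phi'[x_0,x_0,x_1,x_1,x_2,x_2].
\]
By the mean value theorem for divided differences, $g''(c)=\Phi^{(6)}(y)/(16\cdot5!)\ge0$ for some $y\in[-1,1]$.
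\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We may assume $N\ge3$. Fix a circle and condition on $\ve_4,\dots,\ve_N$ and on $\ve_1+\ve_2+\ve_3$. If the first three signs are equal, then $\sum a_i(\theta)\ve_i$ does not depend on $\theta$. Otherwise one of them differs from the other two, and by exchangeability its position is uniformly distributed. By \eqref{eq:roots}, the conditional expectation of $\Phi(\sum a_i(\theta)\ve_i)$ is then
\[
\frac13\sum_{l=0}^2\Phi\big(c\pm2rx_l(\theta)\big),
\]
where $c$ and the sign are determined by the conditioning. The function $x\mapsto\Phi(c\pm2rx)$ has a convex fourth derivative, so by Lemma \ref{lem:convex} this expression is convex in $\cos3\theta$. We now average and apply Lemma \ref{lem:reduction}.
\end{proof}

\section{Proof of Theorem \ref{thm:slice}}\label{sec:slice}

For balanced signs and $0\le m\le N/2$, let
\[
H_{N,m}=\ve_1+\dots+\ve_m,\qquad \sigma_{N,m}^2=\E H_{N,m}^2=\frac{m(N-m)}{N-1},
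\]
with $H_{0,0}=0$. These variables are symmetric, and for $m\ge1$
\begin{equation}\label{eq:sigma}
\sigma_{N-2,m-1}^2=\frac{N-1}{N-3}\,(\sigma_{N,m}^2-1),\qquad \sigma_{N,m}^2\le\frac{N^2}{4(N-1)} .
\end{equation}
The last quantity is at most $N/3$ when $N\ge4$. We collect the properties of $H_{N,m}$ that will be used in this and the next two sections. Part (b) identifies its zero bias transform in the sense of Goldstein and Reinert \cite{GR97}.

\begin{lemma}\label{lem:H}
Let $N$ be even and $1\le m\le N/2$. Put $H=H_{N,m}$, $H'=H_{N-2,m-1}$, $\sigma=\sigma_{N,m}$ and $\vp(t)=\E e^{itH}$. Then:
\begin{enumerate}
\item[(a)] $\vp(t)\ge\min(0,\cos t)$ for all $t$, and $\vp''-N\cot t\cdot\vp'-m(N-m)\vp=0$ whenever $\sin t\ne0$;
\item[(b)] $\E Hf(H)=\sigma^2\,\E f'(H'+U)$ for every $f\in C^1(\R)$;
\item[(c)] $\E f(H)\le\frac N{N-1}\E f(H'+\eta)$ for every $f\ge0$;
\item[(d)] $\displaystyle \kappa:=3\sigma^4-\E H^4=\frac{2\sigma^2(N-3\sigma^2)}{N-3}\ge0$.
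\end{enumerate}
\end{lemma}

\begin{proof}
The variable $H$ is the sum of $m$ numbers drawn without replacement from $N/2$ copies of $1$ and $N/2$ copies of $-1$. Hence $\binom Nm\vp(t)$ is the coefficient of $z^m$ in
\[
F=(1+ze^{it})^{N/2}(1+ze^{-it})^{N/2}=Q^{N/2},\qquad Q=1+2z\cos t+z^2 .
\]
Thus $\vp$ is a polynomial in $\cos t$ whose coefficients are non-negative and add up to $\vp(0)=1$. This gives the inequality in (a). With $D=z\partial_z$, both $F_{tt}-N\cot t\cdot F_t$ and $D(N-D)F$ are equal to
\[
N(N-1)z\cos t\cdot Q^{N/2-1}+N(N-2)z^2\sin^2t\cdot Q^{N/2-2},
\]
and comparing coefficients gives the differential equation.

From $F_t=-Nz\sin t\cdot Q^{N/2-1}$ we get
\begin{equation}\label{eq:phi'}
\vp'(t)=-\sigma^2\sin t\cdot\E e^{itH'} .
\end{equation}
This says that $\E Hf(H)=\frac{\sigma^2}2\E[f(H'+1)-f(H'-1)]$ for $f(x)=e^{itx}$. By uniqueness of Fourier transforms the same holds for all $f$, which is (b). Inserting \eqref{eq:phi'} into the differential equation gives $N\cos t\cdot\E e^{itH'}=(N-1)\vp-\vp''/\sigma^2$, that is,
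\[
N\,\E f(H'+\eta)=\E\big(N-1+H^2/\sigma^2\big)f(H).
\]
This implies (c). Finally, (b) with $f(x)=x^3$ gives $\E H^4=3\sigma^2(\sigma_{N-2,m-1}^2+\frac13)$. Now (d) follows from \eqref{eq:sigma}; for $N=2$ we have $\kappa=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
For $p=4$ and $p\ge5$ the function $|x|^p$ has a convex fourth derivative. By \eqref{eq:var}, $\|S_a\|_2$ is constant on $A_{0,1}$. So by Proposition \ref{prop:two} the constant $C_{p,N,n}$ is attained at a two-valued $a\in A_{0,1}$. One of its two values occurs $m$ times, with $1\le m\le N/2$, and then $S_a$ has the law of a multiple of $X_m-\E X_m$. Every such $m$ arises in this way, which proves the first formula.

Now let $N=2n$ and $Z_{N,m}=H_{N,m}/\sigma_{N,m}$. We show by induction on $j$ that
\[
\E Z_{N,m}^{2j}\le\E Z_{N,n}^{2j}\qquad\text{for all } 1\le m\le n .
\]
For $j\le1$ there is equality. Suppose the claim holds for all exponents up to $2j$, where $j\ge1$, and consider the exponent $2j+2$. The case $m=1$ follows from $Z_{N,1}^2=1$ and Jensen's inequality, so let $m\ge2$. Put
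\[
g(x)=x^{2j},\qquad h=\frac1{\sigma_{N,m}},\qquad h_0=\frac1{\sigma_{N,n}},\qquad \lambda(h)^2=\frac{N-1}{N-3}(1-h^2).
\]
Then $h_0\le h<1$. Let $Y=H_{N-2,n-1}$, $Y'=H_{N-4,n-2}$ and $b=b(h)=\lambda(h)/\sigma_{N-2,n-1}$. By Lemma \ref{lem:H}(b) and \eqref{eq:sigma},
\[
\frac{\E Z_{N,m}^{2j+2}}{2j+1}=\E g\big(hU+\lambda(h)Z_{N-2,m-1}\big)\le\E g(hU+bY)=:\Psi(h).
\]
The inequality follows from the binomial expansion and the induction hypothesis, and it is an equality for $m=n$. It thus suffices to show that $\Psi'\le0$ on $[h_0,1)$. On this interval $0<b\le h$, since $b$ is decreasing and $b(h_0)=h_0$.

Let $W$ be an independent variable with density $\frac34(1-x^2)_+$, so that $\E Uf(U)=\frac13\E f'(W)$. Using this identity and Lemma \ref{lem:H}(b) for $Y$, we get
\begin{equation}\label{eq:Psi}
\frac{\Psi'(h)}h=\frac13\E g''(hW+bY)-\frac{N-1}{N-3}\,\E g''(hU+bU'+bY').
\end{equation}
For $c=b/h\in(0,1]$, one third of the density of $W+c\eta$ equals
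\[
\tfrac18\big[(1-(x-c)^2)_++(1-(x+c)^2)_+\big].
\]
This is at most $\frac14$ for $|x|\le1-c$, at most $\frac14(1+c-|x|)$ for $1-c\le|x|\le1+c$, and zero elsewhere. On the same two sets the density of $U+cU'$ equals $\frac12$ and $\frac1{4c}(1+c-|x|)$, respectively, so it is at least as large. As $g''\ge0$, Lemma \ref{lem:H}(c) and this comparison give
\[
\frac13\E g''(hW+bY)\le\frac{N-2}{N-3}\cdot\frac13\E g''(hW+b\eta+bY')\le\frac{N-2}{N-3}\,\E g''(hU+bU'+bY').
\]
By \eqref{eq:Psi}, $\Psi'(h)\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm:balanced} for $0<p\le5$}\label{sec:small}

In this section $N=2n$, $\sum a_i=0$ and $\E S^2=1$. We use the standard representation of balanced signs by a random matching. Let $\pi$ be a uniform random permutation of $\{1,\dots,N\}$ and put $d_j=a_{\pi(2j-1)}-a_{\pi(2j)}$ for $j\le n$. Then $S$ has the law of $\sum_j d_j\eta_j$. For $q\ge0$ define
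\[
T_q(a)=\E\sum_{j=1}^n d_j^2\Big(\sum_{i=1}^n d_i^2-\frac23d_j^2\Big)^q .
\]
In particular $T_0(a)=\E S^2=1$. For $p\ge4$ and fixed numbers $d_j$, it is shown in \cite[Section 2]{BMNO25} that
\begin{align*}
\E\Big|\sum_j d_j\eta_j\Big|^p&=(p-1)\sum_j d_j^2\,\E\Big|d_jU+\sum_{i\ne j}d_i\eta_i\Big|^{p-2}\\
&\le\gamma_p^p\sum_j d_j^2\Big(\sum_i d_i^2-\frac23d_j^2\Big)^{\frac p2-1}.
\end{align*}
Here the equality comes from $\E\eta f(\eta)=\E f'(U)$. The inequality is Haagerup's bound $\|\sum b_i\eta_i\|_{p-2}\le\gamma_{p-2}(\sum b_i^2)^{1/2}$, applied after writing $U$ as a Rademacher series with coefficients $2^{-k}$. Averaging over $\pi$ gives
\begin{equation}\label{eq:matching}
\E|S|^p\le\gamma_p^p\,T_{p/2-1}(a)\qquad(p\ge4).
\end{equation}

\begin{lemma}\label{lem:T}
If $N\ge8$, then $T_1(a)+T_2(a)\le2$.
\end{lemma}

\begin{proof}
We first check that Lemma \ref{lem:reduction} applies to $T_1+T_2$. The functions $T_1$ and $T_2$ are symmetric homogeneous polynomials of degrees $4$ and $6$. On a circle \eqref{eq:circle}, their sum is therefore a trigonometric polynomial of degree at most $6$ which is even and $2\pi/3$-periodic. So it has the form $c_0+c_1\cos3\theta+c_2\cos6\theta$, and we need $c_2\ge0$. Comparing the coefficients of $e^{6i\theta}$, we find
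\[
c_2=2(r/2)^6\,T_2(1,\omega,\omega^2,0,\dots,0),\qquad \omega=e^{2\pi i/3}.
\]
If the three non-zero entries lie in different pairs of the matching, the non-zero $d_j^2$ are $1,\omega,\omega^2$, and the sum in the definition of $T_2$ equals $3\cdot\frac49$. If two of them are paired, we may assume that these are $\omega$ and $\omega^2$, since the sum is homogeneous of degree $6$ and $\omega^6=1$. The non-zero $d_j^2$ are then $-3$ and $1$, and the sum equals $-3\cdot0+(\frac83)^2$. Hence $c_2>0$.

We may thus assume that $a$ is two-valued, with multiplicities $m$ and $N-m$, where $1\le m\le n$. Let $K$ be the number of pairs containing both values, and put
\[
s_i=\frac{(m-i)(N-m-i)}{N-2i-1}.
\]
The probability that $k$ given pairs all contain both values is $\prod_{i<k}s_i/(n-i)$. Therefore
\[
\E K=s_0,\qquad \E K(K-1)=s_0s_1,\qquad \E K(K-1)(K-2)=s_0s_1s_2 .
\]
Since $T_0=1$, each non-zero $d_j^2$ equals $1/s_0$. So $T_q=s_0^{-q-1}\E K(K-\frac23)^q$, which gives
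\[
T_1=\frac{s_1+\frac13}{s_0},\qquad T_2=\frac{s_1s_2+\frac53s_1+\frac19}{s_0^2}.
\]
With $\delta=s_0-s_1$ and $\delta'=s_1-s_2$, we obtain
\begin{equation}\label{eq:T}
s_0^2(2-T_1-T_2)=s_1(3\delta+\delta'-2)+\Big(2\delta^2-\frac\delta3-\frac19\Big).
\end{equation}
By the computation in \eqref{eq:sigma}, for $N$ and for $N-2$, we have $0\le s_1\le(N-2)/3$ and
\begin{align*}
\delta&=\frac{N-1-2s_0}{N-3}\ge\frac12-\frac1{2(N-1)(N-3)},\\
\delta'&=\frac{N-3-2s_1}{N-5}\ge\frac12-\frac1{2(N-3)(N-5)} .
\end{align*}
The first term on the right of \eqref{eq:T} is therefore at least
\[
-\frac{N-2}{2(N-1)(N-3)}-\frac{N-2}{6(N-3)(N-5)}.
\]
This expression increases with $N\ge8$ and equals $-\frac{16}{105}>-0.16$ at $N=8$. Since $\delta\ge\frac{17}{35}$, the second term in \eqref{eq:T} exceeds $0.19$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced} for $0<p\le5$]
Theorem \ref{thm:slice} and Lemma \ref{lem:H}(d) give $\E S^4\le3$. The function $p\mapsto\E|S|^p$ is log-convex and equals $1$ at $p=2$. Hence $\E|S|^p\le3^{p/2-1}$ for $2\le p\le4$, and $\E|S|^p\ge3^{p/2-1}$ for $0<p\le2$. For $N=4$ the variable $|\ve_1+\ve_2|$ equals $2$ with probability $\frac13$ and vanishes otherwise. After normalization it gives equality in both bounds.

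Now let $4\le p\le5$. If $N\ge8$, Lemma \ref{lem:T} gives $T_{3/2}\le\frac12(T_1+T_2)\le1$. As $T_0=1$, H\"older's inequality yields $T_{p/2-1}\le1$, and \eqref{eq:matching} gives the claim.

For smaller $N$ we use the bound $|S|\le\sqrt{N-1}$, which follows from \eqref{eq:var} and the Cauchy--Schwarz inequality. If $N\le4$, then $\E|S|^p\le3^{p/2-1}\le\gamma_p^p$, where the second step uses log-convexity of $p\mapsto\gamma_p^p$. If $N=6$, Theorem \ref{thm:slice} gives $\E S^4\le\frac{25}9$, so $\E|S|^p\le\frac{25}9(\sqrt5)^{p-4}$. On the other hand $\gamma_5^5=8\sqrt{2/\pi}>6.38$, and for $p\le5$ the derivative of $\log\gamma_p^p$ is at most $\frac12(\log2+\Gamma'(3)/\Gamma(3))<0.81$. Thus
\[
\gamma_p^p\ge6.38\,e^{-0.81(5-p)}\ge2.8\,e^{0.81(p-4)}\ge\tfrac{25}9(\sqrt5)^{p-4}.
\]

Finally, for fixed $m$ and $N\to\infty$, the variable $H_{N,m}$ converges in law to $\eta_1+\dots+\eta_m$. Letting $m\to\infty$ afterwards shows that the constant $\gamma_p$ cannot be lowered, for any $p\ge4$.
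\end{proof}

\section{Proof of Theorem \ref{thm:balanced} for $p\ge5$}\label{sec:large}

By Theorem \ref{thm:slice}, it remains to compare $H_{N,m}$ with a Gaussian variable. The comparison rests on a bound for characteristic functions.

\begin{lemma}\label{lem:fourier}
In the notation of Lemma \ref{lem:H}, for all $t\ge0$,
\[
\vp(t)\ge e^{-\sigma^2t^2/2}-\frac{\kappa t^4}{24}.
\]
\end{lemma}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of Theorem \ref{thm:balanced} for $p\ge5$]
We prove a stronger statement, which is suited to induction: for $p\ge4$, all even $N$, all $0\le m\le N/2$ and all $\tau\ge0$,
\begin{equation}\label{eq:smooth}
\E|H_{N,m}+\tau G|^p\le\gamma_p^p\,(\sigma_{N,m}^2+\tau^2)^{p/2}.
\end{equation}
The case $m=0$ is trivial. For $m\ge1$ we use the notation of Lemma \ref{lem:H} and put $Y=H+\tau G$ and $v=\sigma^2+\tau^2$. Then $\E Y^2=v$ and $\E Y^4=3v^2-\kappa$.

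For $4<p<6$, scaling shows that
\[
|x|^p=c_p\int_0^\infty\Big(1-\frac{t^2x^2}2+\frac{t^4x^4}{24}-\cos tx\Big)\frac{\dd t}{t^{p+1}},
\]
with $c_p>0$ because the integrand is non-negative. Hence
\[
\E|Y|^p-\gamma_p^pv^{p/2}=c_p\int_0^\infty\Big(e^{-\tau^2t^2/2}\big(e^{-\sigma^2t^2/2}-\vp(t)\big)-\frac{\kappa t^4}{24}\Big)\frac{\dd t}{t^{p+1}}\le0,
\]
by Lemma \ref{lem:fourier} and $\kappa\ge0$. By continuity, \eqref{eq:smooth} holds for $4\le p\le6$.

Suppose that \eqref{eq:smooth} holds for some $p\ge4$ and all $N,m,\tau$. Lemma \ref{lem:H}(b) and Gaussian integration by parts give
\begin{equation}\label{eq:step}
\E|Y|^{p+2}=(p+1)\big(\sigma^2\,\E|H'+U+\tau G|^p+\tau^2\,\E|Y|^p\big).
\end{equation}
We replace $U$ by a Gaussian variable in the classical way (cf.\ \cite{E70}). Since $g(x)=|x|^p$ has a convex second derivative, the function $u\mapsto\E g(x+\sqrt u\,\eta)$ has the non-decreasing derivative $\frac12\E g''(x+\sqrt u\,U)$. Jensen's inequality then gives $\E g(x+b\eta)\le\E g(x+bG)$ for all $x,b$. Applying this to each term of the series $\sum_{k\ge1}2^{-k}\eta_k$, which has the law of $U$, we get
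\[
\E|H'+U+\tau G|^p\le\E\Big|H'+\sqrt{\tfrac13+\tau^2}\,G\Big|^p .
\]
Moreover $\E (H')^2+\frac13=\E H^4/(3\sigma^2)\le\sigma^2$. So by \eqref{eq:smooth} both expectations in \eqref{eq:step} are at most $\gamma_p^pv^{p/2}$. As $(p+1)\gamma_p^p=\gamma_{p+2}^{p+2}$, we obtain \eqref{eq:smooth} for $p+2$.

Thus \eqref{eq:smooth} holds for all $p\ge4$. Taking $\tau=0$ and using Theorem \ref{thm:slice} gives $C_{p,2n,n}\le\gamma_p$ for $p\ge5$. Optimality was shown in Section \ref{sec:small}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
We distinguish two cases.
\vspace{0.2cm}

\noindent\emph{Case 1: $m\le2$.} Here $H/\sigma$ takes the values $\pm\sqrt c$ with total probability $1/c$ and vanishes otherwise, where $c=3-\kappa/\sigma^4\in[1,3]$. After rescaling $t$, the claim reads
\[
1-\frac{1-\cos(\sqrt c\,t)}c+\frac{(3-c)t^4}{24}\ge e^{-t^2/2}.
\]
The left side equals
\[
1+\frac{t^4}8-t^2\int_0^1(1-u)\Big(\cos(u\sqrt c\,t)+\frac{u^2ct^2}2\Big)\dd u .
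\]
It is non-increasing in $c$, because $\cos y+y^2/2$ increases for $y\ge0$. So it suffices to show that $\frac23+\frac13\cos(\sqrt3\,t)\ge e^{-s}$, where $s=t^2/2$. This is clear for $s\ge\log3$. For $s\le\frac85$, Taylor's formula gives
\[
\frac23+\frac13\cos(\sqrt3\,t)\ge1-s+\frac{s^2}2-\frac{s^3}{10}\ge1-s+\frac{s^2}2-\frac{s^3}6+\frac{s^4}{24}\ge e^{-s}.
\]

\noindent\emph{Case 2: $m\ge3$.} Now $N\ge6$, and by \eqref{eq:sigma} and Lemma \ref{lem:H}(d),
\[
\sigma^2\ge\frac{3(N-3)}{N-1}\ge\frac95,\qquad \frac\kappa{\sigma^2}\ge\frac{N(N-4)}{2(N-1)(N-3)}\ge\frac25 .
\]
In particular $\kappa\ge0.72$. Put $E(t)=e^{-\sigma^2t^2/2}$ and $B(t)=E(t)-\kappa t^4/24$.

For $t\ge\pi/2$, Lemma \ref{lem:H}(a) gives $\vp(t)\ge\pi/2-t$. Hence
\[
\vp(t)-B(t)\ge w(t)-e^{-0.9t^2},\qquad w(t)=0.03\,t^4-t+\frac\pi2 .
\]
The function $w$ decreases up to $t_0=(25/3)^{1/3}>2$, where it attains its minimum $\frac\pi2-\frac34t_0>0.05$. Also $w(1.72)>0.11$ and $w(1.85)>0.07$. The decreasing function $e^{-0.9t^2}$ is less than $0.11$, $0.07$ and $0.05$ at the points $\pi/2$, $1.72$ and $1.85$, respectively. It follows that $\vp>B$ on $[\pi/2,\infty)$.

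On $(0,\pi/2)$ we use the maximum principle for the operator
\[
Lu=u''-N\cot t\cdot u'-m(N-m)u,
\]
which annihilates $\vp$. We claim that $LB>0$ there. Write $1-t\cot t=t^2/3+t^4\rho(t)$. From $m(N-m)=(N-1)\sigma^2$ and the formula for $\kappa$ we get
\begin{align*}
LE&=\sigma^2E\big(\sigma^2t^2-N(1-t\cot t)\big)=-\frac{\kappa(N-3)}6t^2E-N\sigma^2t^4\rho E,\\
L(t^4)&=-4(N-3)t^2+4Nt^2(1-t\cot t)-m(N-m)t^4 .
\end{align*}
Consequently,
\[
\frac{LB}{t^4}=\frac{\kappa(N-3)}6\cdot\frac{1-E}{t^2}-N\sigma^2\rho E+\frac\kappa{24}\Big(m(N-m)-4N\,\frac{1-t\cot t}{t^2}\Big).
\]
The expansion $1-t\cot t=\sum_{j\ge1}2t^2/(j^2\pi^2-t^2)$ shows that on $(0,\pi/2)$
\[
\frac{1-t\cot t}{t^2}\le\frac4{\pi^2},\qquad \rho(t)=\sum_{j\ge1}\frac2{j^2\pi^2(j^2\pi^2-t^2)}\le\frac1{45(1-t^2/\pi^2)} .
\]
On the same interval $\sqrt E\le e^{-t^2/4}\le1-t^2/\pi^2$; by convexity in $t^2$, the second bound needs checking only at the endpoints. So $\rho E\le\sqrt E/45$. The inequality $\sinh x\ge x$ for $x\ge0$ gives $1-E\ge\frac12\sigma^2t^2\sqrt E$. Altogether,
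\[
\frac{LB}{t^4}\ge\sigma^2\sqrt E\,\Big(\frac{\kappa(N-3)}{12}-\frac N{45}\Big)+\frac\kappa{24}\Big(m(N-m)-\frac{16N}{\pi^2}\Big).
\]
The first bracket is at least $0.06(N-3)-N/45>0.046$. For $N\ge8$ the second bracket is positive as well, since $m(N-m)\ge3(N-3)$. In the remaining case $N=6$, $m=3$ we have $\sigma^2=1.8$, $\kappa=0.72$ and $\sqrt E>0.32$. The first term then exceeds $0.026$, and the second equals $0.03(9-96/\pi^2)>-0.022$. This proves the claim.

The function $u=\vp-B$ satisfies $u(0)=0$, $u(\pi/2)>0$ and $Lu<0$ on $(0,\pi/2)$. At a negative interior minimum we would have $u''\ge0$, $u'=0$ and $u<0$, and hence $Lu>0$. Therefore $u\ge0$ on $[0,\pi/2]$.
\end{proof}

\section{Proof of Theorem \ref{thm:biased}}\label{sec:biased}

Let $M$ denote the supremum in the theorem. Equal weights show that $C\ge M$, and the central limit theorem gives $M\ge\gamma_p$.

Fix a finite sequence $a$ with $\sum a_i^2=1$ and put $\alpha=\sum a_i$. For large $N$, append zeros to $a$ to get a point of $A_{\alpha,1}\subset\R^N$. We can write $\xi_i=u\ve_i+w$, with constants $u,w$ and i.i.d.\ biased signs $\ve_i$. Apply Proposition \ref{prop:two} to $\Phi(x)=|ux+w\alpha|^p$. It provides an integer $1\le m_N\le N/2$ and real numbers $b_N,c_N$ such that
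\begin{equation}\label{eq:constraints}
m_Nb_N+(N-m_N)c_N=\alpha,\qquad m_Nb_N^2+(N-m_N)c_N^2=1
\end{equation}
and
\[
\Big\|\sum a_i\xi_i\Big\|_p\le\|Y_N\|_p,\qquad Y_N=b_N\sum_{i\le m_N}\xi_i+c_N\sum_{m_N<i\le N}\xi_i .
\]
The $\xi_i$ are bounded, so by Hoeffding's inequality each moment of $Y_N$ is bounded uniformly in $N$. Convergence in law of $Y_N$ therefore implies convergence of $\|Y_N\|_p$. After passing to a subsequence, we are in one of two cases.
\vspace{0.2cm}

\noindent\emph{Case 1: $m_N\to\infty$.} By \eqref{eq:constraints}, $b_N\to0$ and $c_N\to0$. Lindeberg's theorem gives $\|Y_N\|_p\to\gamma_p\le M$.
\vspace{0.2cm}

\noindent\emph{Case 2: $m_N=m$ is constant.} Since $|b_N|\le1$, the first equation in \eqref{eq:constraints} gives
\[
(N-m)c_N^2=\frac{(\alpha-mb_N)^2}{N-m}\longrightarrow0 .
\]
So the second sum in $Y_N$ tends to zero in $L_2$, and $|b_N|\to m^{-1/2}$. Hence $\|Y_N\|_p\to m^{-1/2}\|\xi_1+\dots+\xi_m\|_p\le M$.
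\vspace{0.2cm}

In both cases $\|\sum a_i\xi_i\|_p\le M$, and so $C=M$. \qed

\begin{thebibliography}{99}

\bibitem{BMNO25} A. Bara\'nski, D. Murawski, P. Nayar, K. Oleszkiewicz, \emph{On the optimal $L_p$-$L_4$ Khintchine inequality}, arXiv:2503.11869.

\bibitem{E70} M. L. Eaton, \emph{A note on symmetric Bernoulli random variables}, Ann. Math. Statist. 41 (1970), 1223--1226.

\bibitem{GR97} L. Goldstein, G. Reinert, \emph{Stein's method and the zero bias transformation with application to simple random sampling}, Ann. Appl. Probab. 7 (1997), 935--952.

\bibitem{H81} U. Haagerup, \emph{The best constants in the Khintchine inequality}, Studia Math. 70 (1981), 231--283.

\bibitem{HS18} O. Herscovici, S. Spektor, \emph{The best constant in the Khintchine inequality for slightly dependent random variables}, arXiv:1806.03562.

\bibitem{HU26} A. S. Holevo, A. V. Utkin, \emph{A conjecture on a tight norm inequality in the finite-dimensional $l_p$}, arXiv:2603.24017.

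\bibitem{IX26} P. Ivanisvili, X. Xie, \emph{Grokability in five inequalities}, arXiv:2605.05193.

\bibitem{KMS20} A. B. Kashlak, S. Myroshnychenko, S. Spektor, \emph{Analytic permutation testing via Kahane--Khintchine inequalities}, arXiv:2001.01130.

\bibitem{LK26} S. Lee, I. Kim, \emph{A sharper Hoeffding bound for weighted sums of exchangeable random variables}, arXiv:2608.04900.

\bibitem{O03} K. Oleszkiewicz, \emph{On a nonsymmetric version of the Khinchine--Kahane inequality}, in: Stochastic Inequalities and Applications, Progr. Probab. 56, Birkh\"auser, 2003, 157--168.

\bibitem{P15} I. Pinelis, \emph{Exact Rosenthal-type bounds}, Ann. Probab. 43 (2015), 2511--2544.

\bibitem{Sp16} S. Spektor, \emph{Restricted Khinchine inequality}, Canad. Math. Bull. 59 (2016), 204--210.

\bibitem{S76} S. J. Szarek, \emph{On the best constants in the Khinchin inequality}, Studia Math. 58 (1976), 197--208.

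\bibitem{Z26} H. Zhang, \emph{Proof of the Holevo--Utkin conjecture on sharp $\ell_p$ norms for zero-sum vectors}, arXiv:2605.05243.

\end{thebibliography}

\end{document}
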